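# Selection with Preferences under Bias When Institutions Disagree

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper considers the assignment of $n$ candidates with preferences to institutions with $K$ seats in total. Each institution values the candidates in its own way and observes these values through an unknown, group-dependent, increasing distortion. For institutions that share one evaluation, Celis, Kumar, Vishnoi and Xu showed that proportional quotas restore fairness and utility. They left open both heterogeneous evaluations and non-i.i.d. candidates.

The first result is that these quotas can fail as soon as two institutions disagree. The main result is a strategy-proof algorithm for any number of institutions and any capacities, including one seat each. It needs only that the groups are equally qualified for each institution taken separately. Its output is stable for the true utilities up to a relative rank error $O(\alpha)$. The effect of group membership, on each candidate's chances and on realized group outcomes, is $\widetilde O(1/(\alpha\sqrt K))$. No algorithm improves this trade-off by more than logarithmic factors. The proof rests on a Lipschitz theorem for deferred acceptance that holds for arbitrary preferences.

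Finally, for statistically identical groups and capacities much larger than $\log n$, randomized quotas are shown to be fair while giving every institution almost the utility of its best stable assignment in the unbiased market.

## 1 Introduction

University admissions and residency programs often use a central authority to assign $n$ candidates to $p$ institutions with capacities $k_1,\dots,k_p$. Candidates rank the institutions, and institutions evaluate the candidates. If the evaluations understate the abilities of one group, that group obtains fewer seats and less desirable ones, and the institutions lose utility.

Celis, Kumar, Vishnoi and Xu [5] studied this problem when all institutions use the same evaluation. Their algorithm divides the seats of every institution among the groups in proportion to group size and computes a stable assignment within each group. For i.i.d. candidates, it nearly maximizes true utility and nearly equalizes the rates at which the groups receive their first choices. With equal capacities and $K$ seats in total, their bound on the fairness error is $O(p^2\sqrt{\log K/K})$.

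They pose two problems. One is to treat institutions that value candidates differently, as hospitals do. The other is to remove the i.i.d. assumption, which excludes groups with different preferences. They also identify the obstacle. With a common evaluation, changing one candidate's list alters at most $p+1$ assignments. Without one, a single change can alter all of them.

**Our contributions.** We ask whether unknown bias can be removed from an arbitrary two-sided market, and at what cost.

We first show that the obstacle defeats the algorithm of [5], and not only its analysis. With two institutions, and with probability tending to $1/2$, almost all admitted members of one group can get their first choice while almost none of the other group do (Theorem 4.1).

Our main algorithm uses no quotas. Each institution draws its priority order by a lottery that strongly favors high within-group percentiles, and deferred acceptance is then run once. In every market, the distribution of the *entire assignment* is controlled by that of an ideal procedure that sees true utilities and no group labels (Theorem 4.2). This gives fairness for each candidate, and for any statistic of the assignment, with no dependence on $p$ or on the individual capacities (Theorem 4.3). Candidates need not be identically distributed. Their preferences, and the correlations among their utilities, may depend on their group. The cost is a small relaxation of stability, and the trade-off is optimal among all algorithms up to logarithmic factors (Theorem 4.4).

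The main tool is Theorem 4.7. Changing all $np$ lottery weights by factors within $e^{\pm\eta}$ changes the distribution of the assignment by at most $(K+p)\eta^2$ in Rényi divergence, however long the rejection chains are.

Finally, for statistically identical groups and capacities $\omega(\log n)$, quotas can be repaired by withholding a small random fraction of the seats. Every institution then gets a $1-o(1)$ fraction of its best stable utility in the unbiased market (Theorem 4.5).

## 2 Other Related Work

**Interventions against bias.** The multiplicative bias model is due to Kleinberg and Raghavan [17] and was extended to rankings in [6]. Kumar and Vishnoi [18] analyze representation under bias for two institutions with correlated evaluations, mainly in a continuum limit. Castera, Loiseau and Pradelski [4] study groups whose evaluations have equal marginals but different correlations. Our generative model allows such groups. Karni, Rothblum and Yona [15] show that individually fair priorities need not yield an individually fair assignment. Their notion compares different candidates, whereas ours changes the group of one candidate, in the spirit of [19].

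**Percentiles and smooth lotteries.** The closest precursor of our algorithm is due to Kearns, Roth and Wu [16]. For a single selector, they compare candidates by within-population percentile, randomize to absorb the estimation error, and prove upper and lower bounds on the cost of fairness. Exponential weights come from differential privacy [21]. Smooth lotteries for one selector are also studied in [11], and a divergence bound for a single Plackett–Luce ranking appears in [25]. What is new here is that smoothness survives deferred acceptance with no loss in the number of institutions. Passing from a divergence bound to concentration follows a standard pattern in adaptive data analysis [8].

**Sensitivity of stable assignments.** Azevedo and Leshno [1] prove convergence of random markets with a fixed number of institutions when the limit has a unique stable matching. Schwartz and Song [24] prove concentration when priorities are nearly common. Kannan et al. [14] compute approximately stable assignments privately when capacities are large. Mauras [20] gives inclusion–exclusion formulas for the output distribution of deferred acceptance under a related random model. Lemma 6.1 below is a form of the improvement-cycle criterion of Erdil and Ergin [9]. Lemma 6.2 uses the menu view of deferred acceptance [12]. Lemma 6.3 is a discrete version of the inverse monotonicity of demand [2]. The random holdback resembles the random thresholds of [13].

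## 3 Model

**Selection with heterogeneous utilities.** The capacities satisfy $k_\ell\ge1$ and $K:=\sum_\ell k_\ell\le n$. Candidate $i$ has a strict list $\sigma_i$ of acceptable institutions, each of which she prefers to being unassigned. She has a true utility $u_{i\ell}\ge0$ for each institution $\ell$. Her *true rank* $r_{i\ell}\in[n]$ is her position when $\ell$ sorts all candidates by decreasing true utility. Ties are always broken by index.

An assignment $M$ places some of the candidates at acceptable institutions, within capacity. Let $R_\ell(M)$ be the set of candidates who strictly prefer $\ell$ to their outcome in $M$. Given a profile $\tau$ of strict priority orders, one per institution:

- $M$ is *non-wasteful* if $\ell$ is full whenever $R_\ell(M)\neq\emptyset$.
- $M$ *respects* $\tau$ if, for each $\ell$, all of $M^{-1}(\ell)$ precedes all of $R_\ell(M)$ in $\tau_\ell$.
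- $M$ is *stable* if it has both properties.

We use three classical facts. Candidate-proposing deferred acceptance finds, in polynomial time, a stable assignment $\mathrm{DA}(\tau)$ that all candidates weakly prefer to every other stable assignment [10]. No candidate gains by misreporting her list to it [7, 22]. There is also a stable assignment that is best for all institutions simultaneously [23, Ch. 5]. We call a randomized algorithm strategy-proof if it is so for every value of its randomness.

**Model of bias in utilities.** Candidate $i$ has a known group label $g_i$, and group $G_j$ has size $n_j$. The algorithm observes
$$\widehat u_{i\ell}=f_{g_i\ell}(u_{i\ell}),$$
where the $f_{j\ell}$ are arbitrary, unknown, strictly increasing functions. The model of [5] has common utilities, $f_{1\ell}(u)=u$ and $f_{2\ell}(u)=\beta u$.

Bias does not affect the rank $s_{i\ell}$ of $i$ within her own group. Define the *estimated rank* and the *imbalance* of the instance by
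$$\widehat r_{i\ell}:=\frac{n}{n_{g_i}}\,s_{i\ell},\qquad \Delta:=\max_{i,\ell}\left|\ln\frac{K+\widehat r_{i\ell}}{K+r_{i\ell}}\right|.$$
The imbalance is small when the groups are evenly spread along each true ranking.

**Generative model of utilities and preferences.** Theorem 4.2 makes no distributional assumption. Elsewhere we use the *equal-merit model*. In it, the triples $(g_i,\sigma_i,u_i)$ are independent but need not be identically distributed. We assume that $\Pr[g_i=j]=\nu_j\ge\nu$, and that $g_i$ is independent of each single coordinate $u_{i\ell}$. Some such assumption is needed, because a true difference between the groups' marginals cannot be distinguished from bias.

The groups are *statistically identical* if, in addition, $g_i$ is independent of the whole pair $(\sigma_i,u_i)$. This includes any fixed market with random labels. Two groups of prescribed sizes, as in [5], arise by conditioning on an event of probability at least $1/(n+1)$. This multiplies our failure probabilities by at most $n+1$.

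**Approximate stability and utility ratio.** An assignment $M$ is *$\alpha$-stable* if it is non-wasteful and
$$K+r_{i'\ell}\le e^{\alpha}(K+r_{i\ell})\qquad\text{for all }\ell,\ i'\in M^{-1}(\ell),\ i\in R_\ell(M).$$
For $\alpha=0$ this is stability under the true utilities. For $\alpha\le1$, a rejected candidate $i$ outranks an admitted one by at most $2\alpha(K+r_{i\ell})\le4\alpha n$ positions.

Let $M^\star$ be the institution-optimal stable assignment under the true utilities. The utility ratio $\mathscr U$ is the expected ratio of the output's total true utility to that of $M^\star$. For common utilities and complete lists, this is the definition in [5].

**Fairness metrics.** Let $\pi_j^{(t)}$ be the fraction of $G_j$ that receives one of its top $t$ choices. As in [5], preference-based fairness is
$$\mathscr P^{(t)}:=\mathbb E\left[\frac{\min_j\pi_j^{(t)}}{\max_j\pi_j^{(t)}}\right],$$
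with $0/0=1$. Representational fairness $\mathscr R$ is defined in the same way from the fractions selected.

Groups with different preferences can have different first-choice rates even without bias, so we also need a more general notion. A *test* is a fixed rule that maps the lists, the true utilities and the output to a set $S$ of candidates. Examples are the candidates who get their first choice and the class admitted by one institution. The *fair share* of $G_j$ in $S$ is
$$\mu_j(S):=\sum_{i\in S}\Pr[g_i=j\mid\sigma_i,u_i].$$
This is the number of members of $G_j$ in $S$ that preferences and true utilities account for. For statistically identical groups it equals $\nu_j|S|$.

## 4 Theoretical Results

We begin with the failure of exact quotas. We then give the main algorithm, its matching lower bound, and the repaired quotas, and close with an outline of the proofs.

**Institution-wise constraints when institutions disagree.**

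**Theorem 4.1.** *There is a distribution of lists and utilities for $p=2$ with the following property. Let the candidates be i.i.d., with $n_1=n_2=n/2$ and $k_1=k_2=n/4$. Every algorithm that gives each group half of each institution's seats, and outputs a stable assignment within each group, has $\mathscr P^{(1)}\le\frac12+o(1)$. This holds even without bias.*

**A weighted lottery for every market.** Given positive weights $w=(w_{i\ell})$, let institution $\ell$ order the candidates by increasing value of the *clock* $E_{i\ell}/w_{i\ell}$. Here the $E_{i\ell}$ are independent exponentials of mean one. Equivalently, $\ell$ draws candidates without replacement with probabilities proportional to their weights. Let $Q_w$ be the distribution of $\mathrm{DA}(\tau)$ for the resulting profile $\tau$.

Fix $0<\alpha\le1$ and put $a:=6\ln n/\alpha$. The algorithm $\mathcal A_{\rm lot}$ uses the weights $(K+\widehat r_{i\ell})^{-a}$. We compare it with the ideal procedure $\mathcal A_{\rm blind}$, which uses the weights $(K+r_{i\ell})^{-a}$ and never sees a group label.

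**Theorem 4.2.** *The algorithm $\mathcal A_{\rm lot}$ is strategy-proof and runs in polynomial time. For all lists, utilities, capacities and biases, the following hold.*

1. *Its output is $(\alpha+2\Delta)$-stable with probability at least $1-n^{-3}$.*
2. *For every set $B$ of assignments,*
$$\Pr[\mathcal A_{\rm lot}\in B]\le e^{Ka^2\Delta^2}\,\Pr[\mathcal A_{\rm blind}\in B]^{1/2}.$$
3. *Move one candidate $i$ to another group, keeping all lists and true utilities fixed. Suppose both instances have imbalance at most $\Delta$ and all groups have size at least $\nu n$. Then for every $t$, the probability that $i$ gets one of her top $t$ choices changes by at most*
$$a\left(\Delta+\frac{2}{\nu\sqrt K}\right).$$

**Theorem 4.3.** *Consider the equal-merit model with $\nu K\ge800\ln n$. Fix any test, and let $S$ be its value on the output of $\mathcal A_{\rm lot}$. With probability $1-O(n^{-3})$, we have $\Delta\le12\sqrt{\ln n/(\nu K)}$ and, for every group $j$,*
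$$\big||S\cap G_j|-\mu_j(S)\big|\le\sqrt{2\mu_j(S)\,x}+x,\qquad\text{where } x=O\!\left(\frac{\log^3n}{\nu\alpha^2}\right).$$

The exponent in part 2 of Theorem 4.2 is then only polylogarithmic in $n$ for fixed $\alpha$ and $\nu$. For constant $\nu$ and $\alpha=K^{-1/4}$, the instability, the individual effect of group membership, and the group disparities as a fraction of $K$ are all $\widetilde O(K^{-1/4})$. Here $\widetilde O$ hides powers of $\log n$.

For statistically identical groups, suppose that $N$ candidates receive one of their top $t$ choices. Theorem 4.3 and the concentration of the group sizes give, with high probability,
$$\frac{\min_j\pi_j^{(t)}}{\max_j\pi_j^{(t)}}\ge1-O\!\left(\frac{\log^{3/2}n}{\nu\alpha\sqrt N}\right).$$
With complete lists, the same bound with $N=K$ holds for $\mathscr R$.

If utilities are common and lists are complete, approximate stability also controls $\mathscr U$. An $\alpha$-stable assignment selects $K$ candidates, one of whom has rank at least $K$. Every unselected candidate therefore has rank at least $(2e^{-\alpha}-1)K\ge(1-2\alpha)K$. So the utility ratio is at least $1-2\alpha-1/K$.

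**Optimality of the trade-off.** The next result applies to all algorithms, including those that are inefficient or manipulable.

**Theorem 4.4.** *Let $p=K=n$ be large and let $n^{-1/2}\le\alpha\le1/20$. Suppose utilities are common, with true ranks $r_i$, and every list is $1\succ2\succ\dots\succ n$.*

1. *Let utilities be i.i.d. exponential, with independent uniform labels in $\{1,2\}$. Let $G_2$ face multiplicative bias $\beta\in\{1,(1+0.1/\sqrt n)^{-1}\}$. Suppose an algorithm is $\alpha$-stable with probability at least $0.9$ for both values of $\beta$. Then for one of these values and some integer $t$, the test $S=\{i:M(i)\le r_i+t\}$ satisfies*
$$\mathbb E\,\big||S\cap G_1|-\mu_1(S)\big|=\Omega(\sqrt K/\alpha).$$
2. *There is a family of instances, with $\Delta=O(K^{-1/2})$ and group sizes $n/2\pm1$, such that the following holds. If an algorithm is $\alpha$-stable with probability at least $0.9$ on each instance, then some change of one candidate's group within the family changes her chance of a top-$\lfloor n/2\rfloor$ choice by $\Omega(1/(\alpha\sqrt K))$.*

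These bounds match Theorem 4.3 and part 3 of Theorem 4.2 up to logarithmic factors.

**Repairing quotas when capacities are large.** Put
$$\varepsilon:=40\sqrt{\frac{\ln n}{\nu\min_\ell k_\ell}}.$$
The algorithm $\mathcal A_{\rm hold}$ scales all proportional quotas by one random factor in $[1-2\sqrt\varepsilon,1]$ and runs deferred acceptance within each group.

**Theorem 4.5.** *Suppose the groups are statistically identical and $\varepsilon\le1/16$. Then $\mathcal A_{\rm hold}$ is strategy-proof, and its output is stable within each group for that group's quotas. Moreover:*

1. *With probability $1-O(n^{-3})$, every institution receives at least $1-2\sqrt\varepsilon$ times its true utility in $M^\star$. In particular, $\mathscr U\ge1-O(\sqrt\varepsilon)$.*
2. *For every $t$, $\ \mathbb E\big[\max_j\pi_j^{(t)}-\min_j\pi_j^{(t)}\big]=O(\sqrt\varepsilon)\cdot K/n$.*
3. *If lists are complete, then $\mathscr R\ge1-O(\varepsilon)$.*

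Part 2 gives $\mathscr P^{(t)}\ge1-O(\sqrt\varepsilon)$ whenever a constant fraction of the seats go to top-$t$ choices. The next example shows that a utility guarantee like part 1 is impossible in the generality of Theorem 4.2.

**Example 4.6.** Form $n/2$ pairs, each with one member from each group. Each pair has its own one-seat institution. That institution has negligible utilities, ranks the pair on top, and alternates between the groups below them. One further institution, numbered $0$, has $n/2$ seats and utility $1$ for everyone, with ties broken alternately. Then $\Delta=O(1/n)$, and suitable biases hide the true order within every pair.

Each candidate lists her pair's institution first and, independently with probability $1/2$, lists $0$ second. A non-wasteful algorithm rejects one member of each pair from her first choice. If it is strategy-proof, whether a candidate is rejected does not depend on whether she lists $0$. So the expected utility is $n/4+o(1)$. Now choose each hidden order so that the lower member lists $0$ whenever either member does. Then $M^\star$ has expected utility at least $3n/8$. Hence on some instance the ratio is at most $2/3+o(1)$.

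**Outline of the proofs.** Theorems 4.2 and 4.3 rest on the following statement.

**Theorem 4.7 (Lipschitz property of deferred acceptance).** *Fix any lists and capacities. If $|\ln(w'_{i\ell}/w_{i\ell})|\le\eta$ for all $i$ and $\ell$, then*
$$\sum_M\frac{Q_{w'}(M)^2}{Q_w(M)}\le e^{(K+p)\eta^2},$$
*where the sum is over the common support. Consequently, for every set $B$ of assignments,*
$$Q_{w'}(B)\le e^{K\eta^2}Q_w(B)^{1/2}\qquad\text{and}\qquad|Q_{w'}(B)-Q_w(B)|\le\eta\sqrt K.$$

The priority profiles themselves can be at divergence of order $np\eta^2$, and deferred acceptance can make order $np$ proposals. So we do not follow its execution. We show instead that its output is certified by the first $k_\ell+1$ interested candidates at each institution. The probability of a certificate is a product of at most $K+p$ simple fractions, and these products sum to one for *every* choice of weights. Applying this identity to the auxiliary weights $w'^2/w$ proves the theorem. The order $K\eta^2$ is best possible for $\eta\le1$: for $K$ separate two-candidate contests, the sum can equal $(1+\tanh^2\eta)^K$.

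Theorem 4.3 follows because $\mathcal A_{\rm blind}$ is unfair only with a probability small enough to absorb the factor $e^{Ka^2\Delta^2}$. For Theorem 4.5, we place each group's outcome between two outcomes of the unbiased market at nearby capacities. The gaps between these outcomes telescope over the random holdback.

## 5 Pseudocode for the Algorithms

**Algorithm 1: Weighted lottery ($\mathcal A_{\rm lot}$).**

1. For each $i$ and $\ell$, compute the within-group rank $s_{i\ell}$ from $\widehat u$.
2. Draw independent exponentials $E_{i\ell}$ and set $T_{i\ell}\gets E_{i\ell}\,(K+ns_{i\ell}/n_{g_i})^{a}$.
3. Let $\tau_\ell$ order the candidates by increasing $T_{i\ell}$.
4. Return $\mathrm{DA}(\tau)$.

**Algorithm 2: Quotas with a random holdback ($\mathcal A_{\rm hold}$).**

1. Set $m\gets\lfloor\varepsilon^{-1/2}\rfloor$, and $\theta_h\gets1-h\varepsilon$ for $0\le h\le2m$.
2. Draw $h$ uniformly from $\{1,3,\dots,2m-1\}$.
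3. Set $q_{j\ell}\gets\lfloor\theta_hk_\ell n_j/n\rfloor$ for all $j$ and $\ell$.
4. For each $j$, run deferred acceptance on $G_j$ with capacities $q_{j\ell}$ and priorities given by $\widehat u$.
5. Return the union $M_h$ of these assignments.

In both algorithms, the priorities and capacities do not depend on the reported lists. Both are therefore strategy-proof, and both run in polynomial time.

## 6 Proofs

Section 6.1 proves Theorem 4.7 and two further properties of stable assignments. The remaining subsections prove Theorems 4.1 to 4.5 in order.

**Preliminary bounds.** We use two standard inequalities [3]. If $X$ is a sum of independent indicators and $\mathbb EX=\mu$, Bernstein's inequality gives
$$\Pr\big[|X-\mu|>\sqrt{2\mu x}+x\big]\le2e^{-x}.\tag{1}$$
Pinsker's inequality states that total variation distance is at most $\sqrt{\mathrm{KL}/2}$.

### 6.1 Properties of deferred acceptance

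Fix the lists and capacities, and let $W_\ell(M):=M^{-1}(\ell)\cup R_\ell(M)$. This set depends on $M$ but not on the priorities.

A *record* $z$ consists of a non-wasteful assignment $M$ and a sequence $z_\ell$ for each institution. The sequence lists $M^{-1}(\ell)$ in some order. If $R_\ell(M)\ne\emptyset$, it then lists one candidate $b_\ell\in R_\ell(M)$.

A profile $\tau$ *agrees* with $z$ if, for each $\ell$, the restriction of $\tau_\ell$ to $W_\ell(M)$ begins with $z_\ell$. The *graph* of $z$ has an arc $\ell\to M(b_\ell)$ whenever $b_\ell$ exists and is assigned.

**Lemma 6.1.** *Every profile $\tau$ agrees with exactly one record whose graph is acyclic. The assignment of that record is $\mathrm{DA}(\tau)$.*

*Proof.* By definition, $\tau$ agrees with a record having assignment $M$ if and only if $M$ is stable for $\tau$, and that record is then unique. It remains to show that a stable $M$ equals $\mathrm{DA}(\tau)$ exactly when its graph is acyclic.

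Suppose the graph has a cycle. Move $b_\ell$ to $\ell$ for each $\ell$ on the cycle. These candidates are distinct, since they come from distinct institutions. Every institution keeps its number of candidates, and the sets $R_\ell$ can only shrink. Each newly admitted $b_\ell$ precedes all other members of $R_\ell(M)$. So the new assignment is stable, and some candidates strictly prefer it. Hence $M\ne\mathrm{DA}(\tau)$.

Conversely, suppose $M\ne M':=\mathrm{DA}(\tau)$. Let $I\ne\emptyset$ be the set of candidates whose outcomes differ. All of them prefer $M'$. Put $J:=M'(I)$. Each $\ell\in J$ has $R_\ell(M)\ne\emptyset$ and so is full in $M$. In passing from $M$ to $M'$, it therefore loses at least as many candidates as it gains. The institutions in $J$ gain $|I|$ candidates in total, so $M$ assigns every member of $I$ to an institution in $J$.

Take $\ell\in J$ and $i\in I$ with $M'(i)=\ell$. Since $i\in R_\ell(M)$, either $b_\ell=i$ or $b_\ell$ precedes $i$ in $\tau_\ell$. As $M'$ is stable, $b_\ell$ weakly prefers $M'(b_\ell)$ to $\ell$. Thus $b_\ell\in I$, and so $M(b_\ell)\in J$. Every vertex of $J$ has an arc into $J$, so the graph has a cycle. ∎

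*Proof of Theorem 4.7.* Fix an acyclic record $z$ with assignment $M$. The priority orders are independent across institutions. The restriction of each order to a fixed set is weighted sampling without replacement from that set. So the probability that $\tau$ agrees with $z$ is
$$q_w(z)=\prod_{\ell=1}^p\ \prod_{s=1}^{|z_\ell|}\frac{w_{z_\ell(s),\ell}}{\sum_{i\in W_\ell(M)\setminus\{z_\ell(1),\dots,z_\ell(s-1)\}}w_{i\ell}}.\tag{2}$$
This product has at most $K+p$ factors. By Lemma 6.1, for all positive weights,
$$\sum_{z\text{ acyclic}}q_w(z)=1,\tag{3}$$
and $Q_w(M)$ is the sum of $q_w(z)$ over the acyclic records with assignment $M$.

Set $w''_{i\ell}:=(w'_{i\ell})^2/w_{i\ell}$. Write one factor of (2) as $w_c/w(A)$, where $c$ is the chosen candidate, $A$ is the set in the denominator, and $\ell$ is suppressed. Then
$$\frac{\big(w'_c/w'(A)\big)^2}{w_c/w(A)}=\frac{w''_c}{w''(A)}\cdot\frac{w(A)\,w''(A)}{w'(A)^2}.$$
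Draw $i\in A$ with probability proportional to $w_i$, and put $\rho:=w'_i/w_i$. The last fraction equals $\mathbb E\rho^2/(\mathbb E\rho)^2$. Since $(\rho-e^{-\eta})(e^\eta-\rho)\ge0$,
$$\mathbb E\rho^2\le2\cosh(\eta)\,\mathbb E\rho-1\le\cosh^2(\eta)\,(\mathbb E\rho)^2\le e^{\eta^2}(\mathbb E\rho)^2.$$
Multiplying over the factors gives
$$\frac{q_{w'}(z)^2}{q_w(z)}\le e^{(K+p)\eta^2}\,q_{w''}(z).$$
Sum over acyclic $z$ and apply (3) to $w''$. By Cauchy–Schwarz, merging the records that have the same assignment cannot increase the sum on the left. This proves the first claim.

Since $p\le K$, the sum is at most $e^{2K\eta^2}$. Cauchy–Schwarz then gives $Q_{w'}(B)^2\le e^{2K\eta^2}Q_w(B)$. Jensen's inequality gives $\mathrm{KL}(Q_{w'}\|Q_w)\le2K\eta^2$, and Pinsker's inequality gives the last claim. ∎

A candidate's own weights have a smaller effect on her own outcome.

**Lemma 6.2.** *If only the weights of candidate $i$ change, each by a factor within $e^{\pm\eta}$, then her probability of a top-$t$ choice changes by at most $\eta/2$.*

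*Proof.* Condition on the clocks of the other candidates. Let $O$ be the set of institutions $\ell$ that $i$ would obtain by listing only $\ell$. By strategy-proofness, her outcome is at least as good as every member of $O$. If her outcome is $\ell$, then $\ell\in O$, since otherwise she would gain by reporting $\sigma_i$ when her true list is $(\ell)$. So she gets her favorite acceptable member of $O$, if there is one, and is otherwise unassigned.

Whether $\ell\in O$ depends on her clocks only through $T_{i\ell}=E_{i\ell}/w_{i\ell}$. If she obtains $\ell$ by listing it alone, then decreasing $T_{i\ell}$ keeps that assignment stable, so she still obtains $\ell$. Hence there are thresholds $c_\ell\in[0,\infty]$, not depending on her weights, such that almost surely $\ell\in O$ exactly when $T_{i\ell}<c_\ell$.

Her conditional probability of a top-$t$ choice is therefore $1-e^{-y}$, where $y=\sum_\ell w_{i\ell}c_\ell$ and the sum is over those choices. The change multiplies $y$ by a factor within $e^{\pm\eta}$. The derivative of $1-e^{-y}$ with respect to $\ln y$ is $ye^{-y}\le1/2$. ∎

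**Lemma 6.3.** *Let $M$ and $M'$ be assignments of the same candidates, possibly for different capacities, that both respect $\tau$. Suppose $|M'^{-1}(\ell)|>|M^{-1}(\ell)|$ whenever $R_\ell(M')\ne\emptyset$. Then every candidate weakly prefers $M'$ to $M$.*

*Proof.* Let $I$ be the set of candidates who strictly prefer $M$, and let $J:=M(I)$. Take $\ell\in J$ and $i\in I$ with $M(i)=\ell$. Then $i\in R_\ell(M')$, so $\ell$ has more candidates in $M'$ than in $M$.

Every $i'\in M'^{-1}(\ell)$ precedes $i$ in $\tau_\ell$. Since $M$ respects $\tau$, either $M(i')=\ell$ or $i'\in I$. In both cases $M(i')\in J$. Thus $M'^{-1}(J)\subseteq M^{-1}(J)$. This contradicts the strict inequalities unless $J=\emptyset$. ∎

### 6.2 Proof of Theorem 4.1

We randomize the opposed-preferences example of [5]. Let $n=8q$, so that each group has $4q$ members and $q$ seats at each institution. There are three types of candidate.

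| Type | Probability | List | Utilities at institutions $(1,2)$ |
|---|---|---|---|
| A | $1/4$ | $1\succ2$ | $(2,3)$ |
| B | $1/4$ | $2\succ1$ | $(3,2)$ |
| C | $1/2$ | $1\succ2$ | $(1,1)$ |

Fix one group, with $n_A$ members of type A and $n_B$ of type B. With probability $1-o(1)$, both counts are within $q^{2/3}$ of $q$. Consider any stable assignment of this group. It fills all $2q$ seats.

Suppose $n_A+n_B>2q$. Some candidate of type A or B is unassigned, say of type A; the other case is symmetric. Then institution 2 holds only type A. It follows that institution 1 holds $\min(n_B,q)$ candidates of type B. So at most $q^{2/3}$ candidates get their first choice.

Suppose $n_A+n_B<2q$. Some candidate of type C has a seat, say at institution 1; again the other case is symmetric. Then all of type A is at institution 1. It follows that institution 2 holds $\min(n_B,q)$ candidates of type B. So at least $2q-2q^{2/3}$ candidates get their first choice.

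Since $n_A+n_B\sim\mathrm{Bin}(4q,1/2)$, each case has probability $1/2-o(1)$. The two groups are independent. With probability $1/2-o(1)$ they fall in opposite cases, and the ratio of their first-choice rates is then $o(1)$. ∎

### 6.3 Proofs of Theorems 4.2 and 4.3

Let $\widehat w$ and $w$ be the weights of $\mathcal A_{\rm lot}$ and $\mathcal A_{\rm blind}$. By the definition of $\Delta$,
$$|\ln(\widehat w_{i\ell}/w_{i\ell})|\le a\Delta\qquad\text{for all }i,\ell.\tag{4}$$
Part 2 of Theorem 4.2 follows at once from (4) and Theorem 4.7.

#### Step 1: Bounding instability

The output is stable for the drawn priorities, so it is non-wasteful. Suppose $K+r_{i'\ell}>e^{\alpha+2\Delta}(K+r_{i\ell})$. Then $\widehat w_{i'\ell}/\widehat w_{i\ell}<e^{-a\alpha}=n^{-6}$. So $i'$ precedes $i$ in $\tau_\ell$ with probability less than $n^{-6}$. A union bound over at most $n^3$ triples $(i,i',\ell)$ proves part 1.

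#### Step 2: Bounding the effect of one candidate's group

When $i$ changes group, every other candidate's within-group rank and group size each change by at most one. The first change moves $\ln(K+\widehat r)$ by at most $1/(\nu K)$. The second moves it by at most $1/(\nu n)\le1/(\nu K)$. So the other candidates' log-weights change by at most $2a/(\nu K)$. By Theorem 4.7, changing these weights alters the probability of any event by at most $2a/(\nu\sqrt K)$.

By (4), the log-weights of $i$ herself change by at most $2a\Delta$. By Lemma 6.2, changing them next alters her top-$t$ probability by at most $a\Delta$. This proves part 3 and completes the proof of Theorem 4.2. ∎

#### Step 3: Bounding the imbalance

Put $y:=8\ln n$ and $\delta:=\sqrt{y/(\nu K)}\le1/10$. Let $X_{j\ell}(t)$ be the number of members of $G_j$ among the true top $t$ candidates of institution $\ell$. The label vector is independent of the column $(u_{i\ell})_i$, so $X_{j\ell}(t)\sim\mathrm{Bin}(t,\nu_j)$.

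There are at most $1/\nu\le n$ groups. By (1) and a union bound, with probability at least $1-2n^{-5}$ we have, for all $j,\ell,t$,
$$\left|\frac{X_{j\ell}(t)}{\nu_j}-t\right|\le\delta\sqrt{2tK}+\delta^2K\le\delta(t+K).$$
Taking $t=n$ gives $n_j/(\nu_jn)\in[1-2\delta,1+2\delta]$. For $i\in G_j$ we have $s_{i\ell}=X_{j\ell}(r_{i\ell})$, so
$$\frac{K+s_{i\ell}/\nu_j}{K+r_{i\ell}}\in[1-\delta,1+\delta].$$
Since $\widehat r_{i\ell}=(s_{i\ell}/\nu_j)(\nu_jn/n_j)$, it follows that
$$\Delta\le-\ln(1-\delta)-\ln(1-2\delta)\le4\delta\le\Delta_0:=12\sqrt{\frac{\ln n}{\nu K}}.$$

#### Step 4: Bounding group disparities

Set $x:=2Ka^2\Delta_0^2+7\ln n$, which is $O(\log^3n/(\nu\alpha^2))$. For a realized instance, let $B$ be the set of assignments on which the test violates the inequality of Theorem 4.3 for some $j$.

Consider $\mathcal A_{\rm blind}$, and condition on all lists, all true utilities and its clocks. This fixes its output and the set $S$. The labels remain independent, with probabilities $\Pr[g_i=j\mid\sigma_i,u_i]$. So (1) and a union bound over the groups give $\mathbb E\,Q_w(B)\le2ne^{-x}$, where the expectation is over the instance.

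By part 2 of Theorem 4.2 and Jensen's inequality,
$$\Pr\big[\Delta\le\Delta_0\text{ and }\mathcal A_{\rm lot}\in B\big]\le e^{Ka^2\Delta_0^2}\big(\mathbb E\,Q_w(B)\big)^{1/2}\le\sqrt2\,n^{-3}.$$
Together with Step 3, this proves Theorem 4.3. ∎

### 6.4 Proof of Theorem 4.4

Put $H:=4\alpha n$. An $\alpha$-stable assignment places every candidate. Those placed before $i$ have rank at most $r_i+H$, and those placed after her have rank at least $r_i-H$. Counting each of these sets gives
$$|M(i)-r_i|\le H\qquad\text{for all }i.\tag{5}$$

**Part 1.** Take the utilities to have mean one, and let $\lambda:=1+0.1/\sqrt n$. Let $P_0$ and $P_1$ be the joint laws of the labels, observed utilities and output when $\beta=1$ and $\beta=1/\lambda$ respectively. Then
$$\mathrm{KL}(P_0\|P_1)\le n(\lambda-1-\ln\lambda)\le0.005,$$
so their total variation distance is at most $0.05$.

Let $r^0$ be the ranking by observed utility. Let $r^1$ be the ranking after the observed utilities of $G_2$ are multiplied by $\lambda$. Under $P_b$, the true ranking is $r^b$. Define
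$$S_t^b:=\{i:M(i)\le r_i^b+t\},\qquad D_t^b:=|S_t^b\cap G_1|-|S_t^b\cap G_2|.$$

Let $Z$ count the pairs $(i,i')\in G_1\times G_2$ with $\widehat u_{i'}<\widehat u_i<\lambda\widehat u_{i'}$. Under $P_0$, each ordered pair of distinct candidates is counted with probability $(\lambda-1)/(8(\lambda+1))$. So $\zeta:=\mathbb E_0Z=\Theta(n^{3/2})$. Each ordered pair shares a candidate with at most $4n$ ordered pairs, so $\mathrm{Var}_0Z\le4n\zeta=o(\zeta^2)$.

Let $F$ be the event that $Z\ge\zeta/2$ and that $M$ is $\alpha$-stable for both $r^0$ and $r^1$. Then
$$P_0(F)\ge1-0.1-0.15-o(1)\ge0.7.$$
We have $r_i^1\ge r_i^0$ on $G_1$ and $r_i^1\le r_i^0$ on $G_2$. On $F$, (5) therefore gives
$$\sum_{|t|\le H}\big(D_t^1-D_t^0\big)=\sum_i|r_i^1-r_i^0|=2Z\ge\zeta.$$

So for some $b\in\{0,1\}$, the event $\sum_{|t|\le H}|D_t^b|\ge\zeta/2$ has $P_0$-probability at least $0.35$. Its $P_b$-probability is then at least $0.3$. There are at most $9\alpha n$ values of $t$, so one of them has $\mathbb E_b|D_t^b|=\Omega(\sqrt n/\alpha)$. Finally, $|S_t^b\cap G_1|-\mu_1(S_t^b)=D_t^b/2$.

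**Part 2.** Give $n-1$ candidates the observed utilities $1,\dots,n-1$, with alternating groups. The last candidate $i$ may belong to either group, and has a half-integer observed utility $y\in[0,n]$. Let $d:=\lceil\sqrt n\rceil$. Either there is no bias, or the observed utilities of $G_2$ are the true ones minus $d$. Every instance in this family has $\Delta=O(d/n)$.

Let $\phi_j(y)$ be the probability that $i$ gets a top-$\lfloor n/2\rfloor$ choice when she is in $G_j$ and has observed utility $y$. It depends only on the observed data. Suppose that changing her group never changes this probability by more than $\gamma$. The unbiased instances give $|\phi_1(y)-\phi_2(y)|\le\gamma$. The biased instances give $|\phi_1(y+d)-\phi_2(y)|\le\gamma$. Hence
$$\phi_1(y+d)-\phi_1(y)\le2\gamma.$$

Apply (5) to the unbiased instances. It gives $\phi_1(y)\le0.1$ for $y\le n/2-H-2$, and $\phi_1(y)\ge0.9$ for $y\ge n/2+H+3$. Since $H\le n/5$, we can pass from the first range to the second in $O(\alpha\sqrt n)$ steps of size $d$ while staying in $[0,n]$. Thus $\gamma=\Omega(1/(\alpha\sqrt n))$. ∎

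### 6.5 Proof of Theorem 4.5

Condition on all lists and true utilities. The labels remain i.i.d. For even $h'\in\{0,\dots,2m\}$, let $\overline M_{h'}$ be the institution-optimal stable assignment of the unbiased market with capacities $\lfloor\theta_{h'}k_\ell\rfloor$. These assignments do not depend on the labels, and $\overline M_0=M^\star$. Note that $\theta_{2m}\ge1-2\sqrt\varepsilon\ge1/2$.

#### Step 1: Comparing with the unbiased market

Consider the following $O(n^2)$ sets $S$, each with a size bound $L\ge\min_\ell k_\ell$:

- the set of all candidates, with $L=n$;
- each initial segment of each $\overline M_{h'}^{-1}(\ell)$ in the true order of $\ell$, with $L=k_\ell$;
- for each $t$ and $h'$, the candidates who get a top-$t$ choice in $\overline M_{h'}$, with $L=K$.

Apply (1) with $x=6\ln n$. By the choice of $\varepsilon$, with probability $1-O(n^{-3})$ all these sets satisfy
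$$\big||S\cap G_j|-\nu_j|S|\big|\le\varepsilon\nu_jL/10\qquad\text{for all }j.\tag{6}$$
Assume (6) from now on.

Since $\varepsilon\nu_jk_\ell\ge10$, the quota $q_{j\ell}$ lies in $\nu_jk_\ell(\theta_h\pm\varepsilon/5)$. The number of members of $G_j$ at $\ell$ in $\overline M_{h'}$ is at most $\nu_jk_\ell(\theta_{h'}+\varepsilon/5)$. If $\ell$ is full in $\overline M_{h'}$, this number is at least $\nu_jk_\ell(\theta_{h'}-\varepsilon/5)$.

Thus, for $h'<h$, every institution that is full in $\overline M_{h'}$ holds more than $q_{j\ell}$ members of $G_j$. For $h'>h$, every institution holds fewer than $q_{j\ell}$. The restrictions of $M_h$ and $\overline M_{h'}$ to $G_j$ both respect the true orders. Lemma 6.3 therefore gives, for every candidate $i$,
$$\overline M_{h'}(i)\ \succeq_i\ M_h(i)\ \succeq_i\ \overline M_{h+1}(i)\qquad\text{for all even }h'<h.\tag{7}$$

#### Step 2: Bounding $\mathscr U$

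Fix $\ell$. Let $S$ consist of the best $\lceil\theta_{h+1}k_\ell\rceil$ candidates that $\ell$ admits in $M^\star$, or all of them if there are fewer. Then $S$ carries at least a $\theta_{h+1}$ fraction of the utility of $\ell$ in $M^\star$. By (6),
$$|S\cap G_j|\le\nu_jk_\ell(\theta_{h+1}+\varepsilon/5)\le q_{j\ell}.$$

By (7) with $h'=0$, we have $S\subseteq W_\ell(M_h)$. By stability within $G_j$, institution $\ell$ admits the best $q_{j\ell}$ members of $W_\ell(M_h)\cap G_j$, or all of them if there are fewer. So it gets at least the utility of $S\cap G_j$ from that group. Summing over $j$ proves part 1.

#### Step 3: Bounding $\mathscr P$ and $\mathscr R$

Let $N_{h'}\le K$ be the number of candidates who get a top-$t$ choice in $\overline M_{h'}$. By (6) and (7), every group satisfies
$$N_{h+1}-O(\varepsilon K)\le n\,\pi_j^{(t)}\le N_{h-1}+O(\varepsilon K).$$
The average of $N_{h-1}-N_{h+1}$ over the $m$ odd values of $h$ is $(N_0-N_{2m})/m\le K/m$. Since $1/m=O(\sqrt\varepsilon)$, this proves part 2.

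With complete lists, each group fills all its quotas, because $\sum_\ell q_{j\ell}\le n_j$. Each group's selection rate is then $(1\pm O(\varepsilon))\,\theta_hK/n$, which proves part 3. In both parts, the probability that (6) fails is absorbed in the error term. ∎

## 7 Conclusion, Limitations, and Future Work

Proportional quotas do not extend unchanged to institutions that disagree. A lottery on within-group percentiles works for all capacities, and its trade-off between stability and the effect of group membership is optimal up to logarithmic factors. For large capacities and statistically identical groups, a random holdback makes quotas both fair and nearly optimal for every institution.

The results have several limits.

- The lottery is compared with the same lottery on true ranks, and not with exact deferred acceptance. It can reverse close candidates within a group, and it can change the total number of first choices.
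- The lower bounds concern individual chances and a merit-adjusted test. They do not rule out a better rate for $\mathscr P^{(t)}$ alone.
- The holdback leaves a small fraction of the seats empty, and we do not know whether its rate is optimal.
- The constants are not optimized, and we report no experiments.

Both algorithms need known group labels, biases that preserve the order within each group, and groups that are equally qualified for each institution. Whether these conditions hold must be judged in each application. Relaxing the first two is a natural next problem.

## References

1. E. M. Azevedo and J. D. Leshno. A supply and demand framework for two-sided matching markets. *Journal of Political Economy*, 2016.
2. S. Berry, A. Gandhi and P. Haile. Connected substitutes and invertibility of demand. *Econometrica*, 2013.
3. S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.
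4. R. Castera, P. Loiseau and B. Pradelski. Statistical discrimination in stable matchings. *EC*, 2022.
5. L. E. Celis, A. Kumar, N. K. Vishnoi and A. Xu. Centralized selection with preferences in the presence of biases. arXiv:2409.04897, 2024.
6. L. E. Celis, A. Mehrotra and N. K. Vishnoi. Interventions for ranking in the presence of implicit bias. *Conference on Fairness, Accountability, and Transparency*, 2020.
7. L. E. Dubins and D. A. Freedman. Machiavelli and the Gale–Shapley algorithm. *American Mathematical Monthly*, 1981.
8. C. Dwork, V. Feldman, M. Hardt, T. Pitassi, O. Reingold and A. Roth. Generalization in adaptive data analysis and holdout reuse. *NeurIPS*, 2015.
9. A. Erdil and H. Ergin. What's the matter with tie-breaking? Improving efficiency in school choice. *American Economic Review*, 2008.
10. D. Gale and L. S. Shapley. College admissions and the stability of marriage. *American Mathematical Monthly*, 1962.
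11. A. Goldberg, G. Fanti and N. B. Shah. Smooth partial lotteries for stable randomized selection. arXiv:2605.20069, 2026.
12. Y. A. Gonczarowski, O. Heffetz and C. Thomas. Strategyproofness-exposing mechanism descriptions. *EC*, 2023.
13. R. Impagliazzo, R. Lei, T. Pitassi and J. Sorrell. Reproducibility in learning. *STOC*, 2022.
14. S. Kannan, J. Morgenstern, A. Roth and Z. S. Wu. Approximately stable, school optimal, and student-truthful many-to-one matchings (via differential privacy). *SODA*, 2015.
15. G. Karni, G. N. Rothblum and G. Yona. On fairness and stability in two-sided matchings. arXiv:2111.10885, 2021.
16. M. Kearns, A. Roth and Z. S. Wu. Meritocratic fairness for cross-population selection. *ICML*, 2017.
17. J. Kleinberg and M. Raghavan. Selection problems in the presence of implicit bias. *ITCS*, 2018.
18. A. Kumar and N. K. Vishnoi. Matchings under biased and correlated evaluations. arXiv:2510.23628, 2025.
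19. M. Kusner, J. Loftus, C. Russell and R. Silva. Counterfactual fairness. *NeurIPS*, 2017.
20. S. Mauras. Two-sided random matching markets: Ex-ante equivalence of the deferred acceptance procedures. *EC*, 2020.
21. F. McSherry and K. Talwar. Mechanism design via differential privacy. *FOCS*, 2007.
22. A. E. Roth. The economics of matching: Stability and incentives. *Mathematics of Operations Research*, 1982.
23. A. E. Roth and M. Sotomayor. *Two-Sided Matching*. Cambridge University Press, 1990.
24. J. Schwartz and K. Song. The law of large numbers for large stable matchings. arXiv:2101.00399, 2021.
25. G. Taturyan, C. Laclau and S. Clémençon. Hidden disparities in ranking: Category-aware fairness via distributional stability. arXiv:2610.40182, 2026.
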